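# A short proof of the local regularity theorem for mean curvature flow with triple edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schulze and White proved that smooth mean curvature flows with triple edges that converge weakly to a static union of three half-planes converge smoothly. We give a simpler proof, in every dimension and codimension. The sum of the three height vectors determines the edge and, up to quadratic errors, solves a Neumann problem for the heat equation. One Neumann estimate followed by one Dirichlet estimate therefore gains a derivative, and a single blow-up gives convergence of all orders.

## 1. Introduction

Fix $n,k\ge1$. Write $\mathbb R^{n+k}=L\times E$ with $L=\mathbb R^{n-1}$, $E=\mathbb R^{k+1}$ and $x=(y,z)$. Let $\tau_1,\tau_2,\tau_3\in E$ be unit vectors with sum zero, and put
$$Y=\{(y,s\tau_i): y\in L,\ s\ge0,\ i=1,2,3\}.$$
We call $L\times\{0\}$ the *spine* and write $\mathcal Y$ for the static flow of $Y$.

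A *flow* $\mathcal M=(M_t)$ is a smooth mean curvature flow with triple edges in the sense of [SW]. Thus $M_t$ is a finite union of $n$-dimensional sheets. Each is an embedded image of a convex polytope, smooth up to the boundary, and moves with normal velocity $H$. There are three kinds of points.

- *Sheet points* lie in the interior of a sheet.
- *Edge points* lie in an open $(n-1)$-face. Three sheets meet there at $120^\circ$, so their unit conormals satisfy $\nu_1+\nu_2+\nu_3=0$.
- *Junction points* lie in a face of dimension $l\le n-2$. The cluster is modelled there on a stationary polyhedral cone with an $l$-dimensional translation symmetry.

As in [SW], $\mathcal M^j\to\mathcal Y$ *weakly*, or as Brakke flows, in an open set if $\int\!\int_{M^j_t}\varphi\,dt\to\int\!\int_Y\varphi\,dt$ for every $C^1$ function $\varphi$ compactly supported in that set.

The convergence is *smooth* on a set if, for large $j$, the flow $\mathcal M^j$ coincides there with three graphs
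$$\{(y,\ \sigma\tau_i+f^j_i(y,\sigma,t)):\ \sigma\ge\tau_i\cdot\gamma^j(y,t)\},\qquad f_i^j\perp\tau_i, \tag{1}$$
with common edge $\{(y,\gamma^j(y,t))\}$, where $\gamma^j$, $f^j_i$ and each of their derivatives tend uniformly to zero. The representation (1) is unique, so this notion is local. By the inverse function theorem, it is equivalent to smooth convergence of local parametrisations of the sheets. In particular, it is unaffected by rigid motions converging to a symmetry of $Y$.

**Theorem** (Schulze–White). *If flows $\mathcal M^j$ converge weakly to $\mathcal Y$ in $B_2\times(-4,0)$, then they converge smoothly on $B_a\times(-a^2,0)$ for every $a<2$.*

The case $a=1$ is [SW, Theorem 1.1]. The flows may have junctions, and the convergence is uniform up to $t=0$. The proof does not use that the ball is centred on the spine.

### Previous work

White [W] proved the corresponding theorem for flows without edges, and Ilmanen, Neves and Schulze [INS] treated planar networks. For Brakke flows, $C^{1,\alpha}$ regularity near $\mathcal Y$ is due to Tonegawa and Wickramasekera [TW] for planar networks, and to Stuvard and Tonegawa [ST] in general under a hypothesis on slices. These proofs use the much longer method of Simon [S2], and do not give higher derivatives at the edge. Krummel [K] proved that $C^{2,\alpha}$ flows with triple edges are smooth, using a hodograph transform and the theory of parabolic systems. To my knowledge, the simplest existing proof of the Theorem is the original one.

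### What is new

We keep the outer strategy of [W] and [SW]: blow up at a worst edge point, use White's theorem away from the spine, and find edge points by a parity argument. We replace the analysis at the edge, which is the bulk of the proof in [SW].

1. **Two boundary estimates suffice.** In [SW, Proposition 3.2], each sheet is written as a graph over the solution of an auxiliary heat problem on a half-ball. Seven groups of unknowns are then estimated in turn. We use an explicit chart, with no auxiliary problem and no splitting into components.
2. **The estimate gains a derivative** (Lemma 1). The estimate in [SW] does not, so the blow-up there needs a Hölder-type curvature scale and a further Schauder estimate relating that scale to parametrisations. It must also be repeated for each order of differentiability. We blow up once, with an ordinary $C^4$ bound.
3. **No weak solutions are needed.** Huisken's identity identifies the blow-up limit directly, without the compactness theorem for integral Brakke flows.

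We also prove, with an explicit constant, the density gap at junctions that [SW] asserts in a footnote (Lemma 2).

Our chart is a flat version, in any codimension, of the Depner–Garcke parametrisation used in [DGK]. Splitting the linearised edge conditions into Dirichlet and Neumann parts is a known idea; see [S2, TW, SW]. The test function in Section 6 comes from the usual proof that tangent flows are self-similar.

## 2. Three classical tools

Let $O=(0,0)$ and $P_R=B_R\times(-R^2,0]$. Weak convergence in $P_R$ refers to its interior. Smooth convergence in $P_R$ means smooth convergence on compact subsets, which may reach $t=0$. We write $D$ for spatial derivatives, and all dilations are parabolic.

**Huisken's formula** ([H], [E, Chapter 4]). For $t<0$ put
$$\rho=(4\pi|t|)^{-n/2}e^{-|x|^2/4|t|},\qquad S=H+\frac{x^\perp}{2|t|}.$$
If $\psi$ is $C^2$ with compact support in space, then
$$
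\begin{aligned}
\frac d{dt}\int_{M_t}\psi\rho
&=\int_{M_t}\big(\partial_t\psi-\operatorname{div}_{M_t}D\psi-\psi|S|^2\big)\rho\\
&=\int_{M_t}\Big(\partial_t\psi+\frac{x}{2t}\cdot D\psi+S\cdot D\psi-\psi|S|^2\Big)\rho .
\end{aligned}\tag{2}
$$
The second equality is the divergence theorem for $\rho D\psi$. The usual derivation applies sheet by sheet. Every boundary term has the form $\int W\cdot\nu_i$ with the same vector $W$ for all three sheets, so these terms cancel.

The cutoff $\chi=(1-\kappa^{-2}(|x|^2+2nt))_+^3$ satisfies $\partial_t\chi\le\operatorname{div}_{M_t}D\chi$. Given a point $X$, translate it to $O$ and set $\Theta(X,r)=\int_{M_{-r^2}}\chi\rho$ for $0<r<\kappa$. Here $\kappa>0$ is fixed so small that the supports stay inside the domain for all $X$ in the compact set under consideration. By (2), $\Theta(X,r)$ is nondecreasing in $r$, and
$$\int_{-r^2}^0\int_{M_t}\chi|S|^2\rho\,dt\le\Theta(X,r)-\Theta(X,0). \tag{3}$$
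The limit $\Theta(X,0)$ is the density of the tangent cone at $X$. It is upper semicontinuous, and equals $1$ at sheet points and $3/2$ at edge points.

If $\mathcal M^j\to\mathcal Y$ weakly in $P_R$, $X_j\to X\in P_R$ and $0\le r_j\to0$, then
$$\limsup_j\Theta_{\mathcal M^j}(X_j,r_j)\le\Theta_{\mathcal Y}(X,0)\le\tfrac32. \tag{4}$$
Indeed, bound $\Theta_{\mathcal M^j}(X_j,r_j)$ by a smooth average over radii in $(\delta,2\delta)$. Let $j\to\infty$ using weak convergence, and then let $\delta\to0$.

**White's theorem** [W]. We use its standard sequential form: *if smooth, properly embedded mean curvature flows, without edges or junctions, converge weakly in $P_R$ to a static plane of multiplicity one, then they converge smoothly in $P_R$.*

**Schauder estimates for the heat equation** ([LSU, Chapter IV, §§5–6]). Let
$$Q=\{(y,s,t): |y|<2,\ 0\le s<2,\ -4<t\le0\}.$$
For non-integer $\ell>0$, let $\|\cdot\|_\ell$ be the norm of the parabolic Hölder space $\Lambda^\ell=C^{\ell,\ell/2}$, which is an algebra. Let $\ell>2$, and let $w$ be smooth with compact support in $Q$. The support may meet $\{s=0\}$ and $\{t=0\}$. Then
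$$\|w\|_\ell\le C\big(\|(\partial_t-\Delta)w\|_{\ell-2}+\|\partial_sw|_{s=0}\|_{\ell-1}\big), \tag{N}$$
$$\|w\|_\ell\le C\big(\|(\partial_t-\Delta)w\|_{\ell-2}+\|w|_{s=0}\|_{\ell}\big). \tag{D}$$

## 3. Gaining derivatives at an edge

A *chart* of a flow is a triple $U=(U_1,U_2,U_3)$ of smooth maps $Q\to E$ such that the maps
$$F_i(y,s,t)=(y,\ s\tau_i+U_i(y,s,t))$$
parametrise three sheets along a common edge, with
$$U_1=U_2=U_3=:\gamma(y,t)\ \text{ on }\{s=0\},\qquad \tau_i\cdot\partial_sU_i=0\ \text{ on }Q.$$
Let $\pi_i$ be the orthogonal projection of $E$ onto $\tau_i^\perp$. The *heights* $u_i=\pi_iU_i$ satisfy
$$U_i=u_i+(\tau_i\cdot\gamma)\tau_i,\qquad u_i|_{s=0}=\pi_i\gamma. \tag{5}$$
A chart is simply the representation (1) with the boundary shifted to $s=0$:
$$u_i(y,s,t)=f_i(y,\ s+\tau_i\cdot\gamma(y,t),\ t). \tag{6}$$

**Lemma 1.** *Let $U^j$ be charts of flows. If $U^j$ is bounded in the ordinary space $C^4(Q)$ and tends uniformly to zero, then $U^j\to0$ in $C^\infty$ on compact subsets of $Q$.*

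*Proof.* We omit the index $j$. Call a smooth map $h$, defined near $0$, *quadratic* if $h(0)=0$ and $h'(0)=0$.

*Step 1: the equations.* Mean curvature flow says that $(\partial_tU_i-g^{ab}\partial_a\partial_bU_i)^\perp=0$. The inverse metric $g^{ab}$ and the normal projection are smooth functions of $DU_i$. At $DU_i=0$ they reduce to $\delta^{ab}$ and $\pi_i$. Hence
$$(\partial_t-\Delta)u_i=h_i(DU,D^2U,\partial_tU),\qquad h_i\text{ quadratic}. \tag{7}$$

Put $v=u_1+u_2+u_3$. By (5),
$$\gamma=(\pi_1+\pi_2+\pi_3)^{-1}\,v|_{s=0}. \tag{8}$$
The inverse exists because $\sum_i|\pi_iz|^2>0$ for $z\ne0$.

At $s=0$, let $e_i=\partial_sF_i=\tau_i+\partial_su_i\in E$, and let $\Pi$ be the orthogonal projection onto the normal space of the edge. The inward conormals are $\Pi e_i/|\Pi e_i|$, and their sum is zero. The edge is a graph over $L$, so $\Pi$ is injective on $E$. Thus $\sum_i e_i/|\Pi e_i|=0$. Moreover,
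$$|\Pi e_i|^2=1+|\partial_su_i|^2-|e_i-\Pi e_i|^2=1+O(|DU|^2).$$
Since $\sum_i\tau_i=0$, it follows that on $\{s=0\}$
$$\partial_sv=\sum_ie_i=\sum_i\big(1-|\Pi e_i|^{-1}\big)e_i=h_0(DU),\qquad h_0\text{ quadratic}. \tag{9}$$

*Step 2: quadratic terms.* Let $h$ be quadratic, let $\eta$ be a fixed cutoff, and let $m>2$ be a non-integer. We claim that
$$w\to0\text{ in }\Lambda^{m-1}_{\rm loc}\quad\Longrightarrow\quad\|\eta h(w)\|_m=o\big(1+\|\eta w\|_m\big). \tag{10}$$
For any first derivative $\partial$ in space or time,
$$\partial(\eta h(w))=h'(w)\,\partial(\eta w)+\big(h(w)-h'(w)w\big)\partial\eta .$$
Both $h(w)$ and $h'(w)$ tend to zero in $\Lambda^{m-1}_{\rm loc}$. Now (10) follows from the algebra property, since $\|f\|_m$ is equivalent to $\sup|f|+\|Df\|_{m-1}+\|\partial_tf\|_{m-2}$.

*Step 3: induction.* By interpolation, $U\to0$ in $\Lambda^{7/2}$. Suppose that $U\to0$ in $\Lambda^{\ell-1}_{\rm loc}$ for some $\ell\in\{\frac92,\frac{11}2,\dots\}$. Take a cutoff $\eta=\eta_1(s)\eta_2(y,t)$, compactly supported in $Q$, with $\eta_1=1$ near $0$. Set
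$$A=\|\eta U\|_\ell,$$
which is finite because $U$ is smooth.

Apply (10) to (7) with $m=\ell-2$, and to (9) with $m=\ell-1$. Commuting $\eta$ with derivatives produces only terms that tend to zero by the induction hypothesis. Therefore
$$\|(\partial_t-\Delta)(\eta u_i)\|_{\ell-2}=o(1+A),\qquad \|\partial_s(\eta v)|_{s=0}\|_{\ell-1}=o(1+A).$$
Estimate (N) gives $\|\eta v\|_\ell=o(1+A)$, so $\|\eta_2\gamma\|_\ell=o(1+A)$ by (8). The boundary value of $\eta u_i$ is $\pi_i(\eta_2\gamma)$, so (D) gives $\|\eta u_i\|_\ell=o(1+A)$. By (5),
$$A=o(1+A).$$
Hence $A\to0$. Thus $U\to0$ in $\Lambda^\ell_{\rm loc}$, which completes the induction. ∎

## 4. Excluding junctions

**Lemma 2.** *Every junction point has density at least $\frac32+(4\pi)^{-3}$.*

*Proof.* A junction point lies in the closure of an $(n-2)$-face of a sheet. By upper semicontinuity, it suffices to consider a generic point of that face. The tangent cone there is $\mathbb R^{n-2}\times C$, where $C$ is a stationary two-dimensional cone of the same density $\theta$. We may assume $\theta<2$.

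The link of $C$ is a net of great-circle arcs meeting in threes at $120^\circ$, with total length $2\pi\theta<4\pi$. Some arc is shorter than $\pi$, being a dihedral angle of a convex polytope. Its endpoints lie on only one great circle, so the angle condition forbids a second arc between them. It also forbids loops. The net therefore has more than two vertices, and hence at least four vertices and six arcs. Its shortest arc $pq$ thus has length $\alpha<2\pi/3$.

Take another arc starting at $q$. Let $\Sigma$ be the part of the cone over its initial segment of length $\alpha$ on which $1\le|x|\le1+\alpha$. Then $\Sigma$ has area at least $\alpha^2$, and on $\Sigma$
$$|x-p|\le3\alpha,\qquad |(x-p)^\perp|=|p^\perp|=\tfrac{\sqrt3}2\sin\alpha .$$
The monotonicity identity for stationary surfaces [S1, §17], centred at $p$ and taken from radius $0$ to $\infty$, gives
$$\pi\Big(\theta-\frac32\Big)=\int_C\frac{|(x-p)^\perp|^2}{|x-p|^4}\ \ge\ \frac1{108}\Big(\frac{\sin\alpha}{\alpha}\Big)^2\ \ge\ \frac1{64\pi^2}.\qquad∎$$

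If one allows separate parts of a cluster to touch, the points of contact can be counted as junction points, since their density is at least $2$.

Combining Lemma 2 with (4), and then applying White's theorem, we obtain:

**(∗)** *Suppose that $\mathcal M^j\to\mathcal Y$ weakly in $P_R$. Then, within $P_R$, points of $\mathcal M^j$ accumulate only on $\mathcal Y$, edge points only on the spine, and junction points nowhere. The convergence is smooth away from the spine.*

## 5. The regularity scale

An edge point $X$ is *regular at scale $r$* if the following holds after translating $X$ to $O$, dilating by $1/r$ and rotating. There is a chart $U$ whose three sheets contain all of the flow in $P_1$, with
$$U(O)=0,\qquad DU(O)=0,\qquad |\nabla^mU_i|\le\tfrac14\quad(1\le m\le4). \tag{11}$$
Here $\nabla$ is the space-time derivative. Let $r(X)$ be the supremum of such scales. It scales like a length, and has three elementary properties.

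**(a)** *$X$ is regular at every scale below $r(X)$.* For $\lambda<1$, the map $\lambda^{-1}U(\lambda p,\lambda^2t)$, where $p=(y,s)$, still satisfies (11). It covers the required region: if $(F_i(p,t),t)\in P_\lambda$, then $|p|<\lambda+\frac14(|p|+\lambda^2)$, so $|p|<2\lambda$.

**(b)** *For a fixed flow, $r$ has a positive lower bound on each compact set of edge points.* Write the sheets as graphs over their tangent half-planes and use (6). Under large dilations, the derivatives in (11) become uniformly small.

**(c)** *If $\mathcal M^j\to\mathcal Y$ smoothly in every $P_T$, and $O$ is an edge point of each $\mathcal M^j$ with tangent cone $Y$, then $r_{\mathcal M^j}(O)\to\infty$.* At any fixed scale, the charts (6) have $U(O)=0$ and $DU(O)=0$, and tend to zero in $C^4$.

**Lemma 3.** *Suppose that $\mathcal M^j\to\mathcal Y$ weakly in $P_R$, and that $r\ge c>0$ at all edge points of $\mathcal M^j$ in $P_R$ for large $j$. Then the convergence is smooth in $P_R$.*

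*Proof.* By (∗), only the spine needs attention. Let $Z=(y_0,0,t_0)\in P_R$.

We first show that there are edge points $X_j\to Z$ at time $t_0$. Otherwise, for some small $\varepsilon>0$ and infinitely many $j$, the cluster $M^j_{t_0}$ has only sheet points in $\{|y-y_0|<\varepsilon,\ |z|\le\varepsilon\}$. By Sard's theorem, a generic slice $\{y=\text{const}\}$ of this part of the cluster is a compact $1$-manifold. By smooth convergence near $\{|z|=\varepsilon\}$, it has exactly three boundary points. This is impossible.

Choose $\delta<c$ with $Z+P_{5\delta}$ relatively compact in $P_R$. Let $U^j$ be charts at $X_j$ at scale $\delta$, and let $\mathcal R_j$ be the rotations used. Every subsequence has a further subsequence along which $\mathcal R_j\to\mathcal R$ and $U^j\to U$ in $C^1(Q)$. By (∗), the three limit sheets lie in $\mathcal RY$. Their tangent cone at $O$ is $Y$, so $\mathcal RY=Y$.

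Each curve $s\mapsto s\tau_i+U_i(y,s,t)$ therefore lies in the union of the three rays $[0,\infty)\tau_m$. Its velocity is within $\frac14$ of $\tau_i$, so it lies in the $i$-th ray. Thus $u_i=0$ for all $i$, and $U=0$ by (8) and (5).

Lemma 1 now gives $U^j\to0$ smoothly. Since the subsequence was arbitrary, $\mathcal M^j\to\mathcal Y$ smoothly in $Z+P_\delta$. The number $\delta$ can be chosen locally uniformly in $Z$, so the interiors of these cylinders, relative to $P_R$, cover the spine. ∎

## 6. Proof of the Theorem

It suffices to show that, for flows defined in $P_R$, weak convergence to $\mathcal Y$ implies smooth convergence in $P_R$. Indeed, given the flows of the Theorem and any negative times $t_j\to0$, translate $t_j$ to $0$. The translated flows still converge weakly in $P_R$ for $a<R<2$. We obtain smooth convergence on $B_a\times(-a^2,t_j]$. As the $t_j$ are arbitrary, this gives the Theorem.

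**Choice of a worst point.** Let $\mathcal M^j\to\mathcal Y$ weakly in $P_R$. Fix $b<R$ and put
$$d(x,t)=b-\max(|x|,|t|^{1/2}),\qquad m_j=\inf\frac{r_{\mathcal M^j}(X)}{d(X)},$$
where the infimum is over edge points in $P_b$. For large $j$ there are no junction points in $\overline{P_b}$, so $m_j>0$ by (b). If $\liminf m_j>0$ for every $b$, then Lemma 3, applied in smaller cylinders, finishes the proof.

Suppose instead that $m_j\to0$ along a subsequence. Choose edge points $X_j$ with
$$\lambda_j:=r_{\mathcal M^j}(X_j)\le2m_jd(X_j).$$
We may assume that $X_j$ converges in $\overline{P_b}$. Then $\lambda_j\to0$ and $d(X_j)/\lambda_j\to\infty$. Every edge point in $X_j+P_{d(X_j)/2}$ has $r\ge m_jd(X_j)/2\ge\lambda_j/4$.

Translate $X_j$ to $O$, dilate by $1/\lambda_j$, and rotate the tangent cone at $O$ to $Y$. The resulting flows $\mathcal N^j=(N^j_t)$ satisfy, for each $T$ and all large $j$,
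$$r(O)=1,\qquad r\ge\tfrac14\ \text{ at all edge points in }P_T. \tag{12}$$

**The rescaled flows converge weakly to $\mathcal Y$.** The rescaled cutoffs $\chi_j$ tend to $1$ locally uniformly. Since $X_j$ has density $3/2$, (3) and (4) give, for each $t_1<0$,
$$\sup_{t_1\le t<0}\int_{N^j_t}\chi_j\rho\to\frac32,\qquad \int_{t_1}^0\int_{N^j_t}\chi_j|S|^2\rho\,dt\to0. \tag{13}$$
Fix $\phi\in C^\infty_c(\mathbb R^{n+k})$ and put
$$\psi(x,t)=\phi(x/\sqrt{-t}),\qquad I_j(t)=\int_{N^j_t}\psi\rho,\qquad I=\int_Y\psi\rho .$$
The number $I$ does not depend on $t$, because $Y$ is a cone. Since $\partial_t\psi+\frac x{2t}\cdot D\psi=0$, formula (2) gives
$$I_j'(t)=\int_{N^j_t}\big(S\cdot D\psi-\psi|S|^2\big)\rho .$$
By (13) and the Cauchy–Schwarz inequality, $I_j(t_1)-I_j(t_2)\to0$ for any fixed $t_1<t_2<0$.

On the other hand, $O$ is regular at scale $\frac12$. By (11), $N^j_t/\sqrt{-t}\to Y$ locally in $C^1$ as $t\uparrow0$, uniformly in $j$. Hence $I_j(t_2)\to I$ as $t_2\uparrow0$, uniformly in $j$.

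It follows that $I_j(t_1)\to I$ for every $t_1<0$. As $\phi$ is arbitrary, $N^j_t\to Y$ as measures for every $t<0$. Dominated convergence, justified by (13), now shows that $\mathcal N^j\to\mathcal Y$ weakly in every $P_T$.

**Conclusion.** By (12) and Lemma 3, $\mathcal N^j\to\mathcal Y$ smoothly in every $P_T$. By (c), $r_{\mathcal N^j}(O)\to\infty$. This contradicts (12). ∎
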